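# Multivortices with prescribed positions in the complex sine-Gordon theory on the plane

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the vortices of the Euclidean complex sine-Gordon equation (the Lund-Regge model) can be placed without any restriction to a bounded region. Any $n$ distinct points of the plane are simple zeros of a regular solution of vorticity $n$. With vorticity $2n$, one can also choose at each point between a vortex and an antivortex. If the mutual distances exceed a constant depending only on $n$, there is a solution of vorticity $n$ with a single vortex at each point and *no other zeros*. For $n=2$ this holds at every distance, and the solution is given in closed form. We also disprove a conjectured count of the vortices in one-parameter deformations of the coaxial solutions.

## I. INTRODUCTION

A complex field on the plane whose modulus tends to 1 at infinity carries an integer charge, the winding number of its phase around a large circle. This vorticity is the sum of the indices of the zeros of the field. We call a zero a *vortex* if the Jacobian of the field is positive there, and an *antivortex* if it is negative. In either case the zero is *simple*.

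One of the first questions about a vortex-bearing equation is where the zeros can be. In the self-dual Abelian Higgs model, any $n$ points form the zero set of a solution of vorticity $n$ [1]. Equations for one complex field tend to be more rigid. The radial Ginzburg-Landau vortices of vorticity 2 and 3 have no zero modes beyond those due to symmetries [2]. The recently found nonradial solutions of vorticity 2 in the complex sine-Gordon-2 model always have three vortices forming an equilateral triangle around an antivortex [3].

This paper concerns the complex sine-Gordon equation
$$
\nabla^2\psi+\frac{(\nabla\psi)^2\,\overline\psi}{1-|\psi|^2}+\psi(1-|\psi|^2)=0 . \tag{1}
$$
By an *$n$-vortex solution* we mean a smooth solution on the whole plane such that $|\psi|<1$ and $\psi e^{-in\theta}\to1$ uniformly as $r\to\infty$.

Coaxial solutions of (1) were constructed by Barashenkov and Pelinovsky [4]. Barashenkov, Shchesnovich and Adams [5] embedded them in a family depending on orbital parameters $\beta_m,\delta_m$. They described its members as $n$ vortices at arbitrary positions within a finite part of the plane. They established regularity for $n\le2$ when $\sum|\beta_m|\le1$ and examined splittings of the solutions with $n=2,3$, but did not solve the problem of prescribing the positions. Their examples also show that a splitting can create antivortices.

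Our aim is to remove the confinement and to control the unwanted zeros. We prove four statements.

**(A)** *Let $\mathbf a_1,\dots,\mathbf a_N$ be any distinct points, and let $N'$ of them be marked, each as "vortex" or "antivortex". For every $n\ge N+N'$ there is an $n$-vortex solution with a simple zero at each $\mathbf a_j$, of the prescribed type at the marked points.*

**(B)** *For each $n$ there is a number $D_n$ with the following property. If $|\mathbf a_i-\mathbf a_j|\ge D_n$ for all $i\ne j$, then some $n$-vortex solution has a vortex at each of $\mathbf a_1,\dots,\mathbf a_n$ and no other zeros.*

**(C)** *For $n=2$, the conclusion of (B) holds for any two distinct points.*

**(D)** *Fix $0<\beta\le1$ and an integer $K$. For all large $n$, the deformation of the coaxial $n$-vortex with the single orbital parameter $\beta_n=\beta$ has at least $2Kn$ zeros. (The conjecture in section IV D of [5] predicts $n$.)*

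In (B) nothing is assumed about the shape or diameter of the configuration, or about the ratios of its distances. The solutions in (A) and (B) belong to the explicit family of [5] and have finitely many nonzero orbital parameters.

Section II writes the multivortices in terms of orthogonal polynomials, and section III collects the properties we need. Statement (A) is proved in section IV, (B) in section V, and (C) and (D) in section VI. Section VII discusses related work and what remains open.

## II. THE GENERAL MULTIVORTEX SOLUTION

We identify the point $\mathbf r=(x,y)$ with $re^{i\theta}$ and put $z=(x+iy)/2$, $\partial=\partial/\partial z$. For $\zeta=e^{i\varphi}$ we write
$$\mathbf r\cdot\zeta=x\cos\varphi+y\sin\varphi=z\bar\zeta+\bar z\zeta .$$
Given a finite positive measure $\mu$ on the unit circle, with infinite support, set
$$
d\mu_{\mathbf r}=e^{\mathbf r\cdot\zeta}d\mu,\qquad Z_k=\int\zeta^k\,d\mu_{\mathbf r}.
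$$
Let $\Phi_k(\zeta)$ be the monic orthogonal polynomials of $\mu_{\mathbf r}$, and define
$$
h_k=\int|\Phi_k|^2d\mu_{\mathbf r},\qquad \psi_k=\psi_k[\mu]=(-1)^k\Phi_k(0),\qquad \rho_k=1-|\psi_k|^2 .
$$

We use the following classical facts [6, Chapter 1]. The zeros of $\Phi_k$ lie in the open unit disc, so $|\psi_k|<1$ for $k\ge1$, and $|\Phi_k|\le2^k$ on the circle. The reversed polynomial $\Phi_k^*(\zeta)=\zeta^k\overline{\Phi_k(1/\bar\zeta)}$ satisfies
$$
\Phi_{k+1}=\zeta\Phi_k+\Phi_{k+1}(0)\Phi_k^*,\qquad h_{k+1}=\rho_{k+1}h_k,\qquad \int P\,\overline{\Phi_k^*}\,d\mu_{\mathbf r}=h_kP(0) \tag{2}
$$
for every polynomial $P$ of degree at most $k$. With $\Delta=\prod_{i<j}|\zeta_i-\zeta_j|^2$, Heine's formulas read
$$
\tau_k:=\det(Z_{i-j})=\frac1{k!}\int\Delta\,d\mu_{\mathbf r}^{\otimes k},\qquad
\psi_k=\frac{\det(Z_{1+i-j})}{\tau_k}=\frac1{k!\,\tau_k}\int\zeta_1\cdots\zeta_k\,\Delta\,d\mu_{\mathbf r}^{\otimes k}, \tag{3}
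$$
where the determinants are $k\times k$, and $h_k=\tau_{k+1}/\tau_k$.

By Verblunsky's theorem, every sequence in the open unit disc is the sequence $\psi_k(\mathbf 0)$, $k\ge1$, of a unique probability measure. This measure depends continuously on the sequence in the weak topology. It has a smooth positive density if the sequence is eventually zero.

Replace $\mu$ by $(1+sg)\mu$ and differentiate at $s=0$ the relation $\int\Phi_k\overline P\,d\mu_{\mathbf r}=0$, with $P=\Phi^*_{k-1}$ held fixed. By (2),
$$
\frac{d\psi_k}{ds}=\frac{(-1)^{k-1}}{h_{k-1}}\int g\,\zeta^{1-k}\Phi_k\Phi_{k-1}\,d\mu_{\mathbf r}. \tag{4}
$$
The derivatives $\partial$ and $\bar\partial$ correspond to $g=\bar\zeta$ and $g=\zeta$. Evaluating the two integrals with (2) gives
$$
\partial\psi_k=\rho_k\psi_{k-1},\qquad \bar\partial\psi_k=-\rho_k\psi_{k+1}. \tag{5}
$$
These are the Bäcklund transformations of [4]. Applying $\partial$ to the second equation yields $\partial\bar\partial\psi_k=-\bar\psi_k\,\partial\psi_k\,\bar\partial\psi_k/\rho_k-\rho_k\psi_k$, which is (1). Thus each $\psi_k$ with $k\geq 1$ is a smooth solution on the whole plane.

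At a zero of $\psi_k$, equations (5) give the Jacobian as
$$
\tfrac14\left(|\psi_{k-1}|^2-|\psi_{k+1}|^2\right). \tag{6}
$$
Another consequence of (2) is
$$
\psi_{k+1}\bar\psi_k=\frac1{h_k}\int\zeta\,|\Phi_k|^2d\mu_{\mathbf r}. \tag{7}
$$
If the support of $\mu$ is finite but has more than $n$ points, (3) remains valid for $k\le n$ and (7) for $k<n$.

The multivortices of [5] correspond to
$$
d\mu=\Big[1+\sum_{m\ge1}\beta_m\cos(m\varphi+\delta_m)\Big]\frac{d\varphi}{2\pi}. \tag{8}
$$
Indeed, they are generated by (5) from $\psi_0=1$ and $\psi_1=Z_1/Z_0$.

Multiplying $\mu$ by a constant does not change $\psi_k$. Multiplying it by $e^{-\mathbf a\cdot\zeta}$ translates $\psi_k$ by $\mathbf a$. Rotating it by a unimodular factor $f$ turns $\psi_k(\mathbf r)$ into $f^k\psi_k(\bar f\mathbf r)$.

## III. SOME GENERAL PROPERTIES

### A. Behaviour at infinity

Suppose we are given finitely many disjoint closed arcs, each of $\mu$-mass at least $c>0$. Suppose also that, for every $\theta$, at least $n$ of them lie in the set $\cos(\varphi-\theta)\ge\delta$, where $\delta>0$.

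Let $s$ be the least distance between the arcs. For $k<n$, one of those $n$ arcs is at distance at least $s/2$ from all zeros of $\Phi_k$. Hence $h_k\ge c(s/2)^{2k}e^{\delta r}$. Since $|\Phi_k|\le2^k$, the probability measure $|\Phi_k|^2\mu_{\mathbf r}/h_k$ gives mass $O(e^{-(\delta-\delta')r})$ to the set $\cos(\varphi-\theta)\le\delta'$, for any $0<\delta'<\delta$. By (7),
$$
\operatorname{Re}\big(e^{-i\theta}\psi_{k+1}\bar\psi_k\big)\ge\delta'-O\big(e^{-(\delta-\delta')r}\big),\qquad 0\le k<n. \tag{9}
$$
Thus $\psi_n$ has no zeros outside a disc whose radius depends only on $n$, the arcs, $c$, $\delta$ and an upper bound for the mass of $\mu$.

If $\mu$ is supported on the whole circle, $\delta$ can be taken arbitrarily close to 1. Then $\psi_{k+1}\bar\psi_k-e^{i\theta}\to0$ uniformly, so $|\psi_k|\to1$ and $\psi_ne^{-in\theta}\to1$. Consequently, *every measure of full support gives an $n$-vortex solution, for every $n\ge1$.*

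### B. Limits of solutions

A *chain* is a sequence of smooth functions $\psi_k$, $k\in\mathbb Z$, with $|\psi_k|\le1$, that satisfies (5). A measure defines a chain once we set $\psi_k=1$ for $k\le0$. Shifting the index, or multiplying all members by one unimodular constant, gives another chain.

Along a ray, (5) becomes
$$
\frac{d\psi_k}{dr}=\tfrac12\rho_k\left(e^{i\theta}\psi_{k-1}-e^{-i\theta}\psi_{k+1}\right).
$$
The right-hand side is Lipschitz in the supremum norm over $k$. By Gronwall's inequality, a chain is determined by its values at the origin.

Along each ray, $\rho_v$ obeys a linear homogeneous equation. So if $|\psi_v(\mathbf 0)|=1$, then $\psi_v$ is constant. In this case the members with $k\ge v$ are determined by their own values at the origin.

Repeated use of (5) bounds all derivatives of all chains. Hence any sequence of chains has a subsequence that converges, member by member in $C^1_{\rm loc}$, to a chain. Together with uniqueness, this gives the following continuity property.

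*If the values at the origin of a sequence of chains converge for every $k$, the chains converge in $C^1_{\rm loc}$. If they converge, for $k\ge v$ only, to those of a chain with $|\psi_v|=1$, then the members with $k\ge v$ converge to the members of that chain.*

We shall also need to return to the family (8). Let $F_L$ be the Fejér kernel and put
$$
\mu^L=F_L*\mu+L^{-1}d\varphi . \tag{10}
$$
The density of $\mu^L$ is a strictly positive trigonometric polynomial. As $L\to\infty$, the moments $Z_k$ converge in $C^1_{\rm loc}$, uniformly over measures of bounded mass. By (3), $\psi_n[\mu^L]\to\psi_n[\mu]$ in $C^1_{\rm loc}$, uniformly over any weakly compact family of measures that each have more than $n$ points of support.

### C. Independent variation of the values

Let $\mu$ have a smooth positive density, let $\mathbf a_1,\dots,\mathbf a_N$ be distinct, and fix $K\ge1$. We claim that *the $NK$ complex numbers $\psi_k(\mathbf a_j)$, $1\le k\le K$, are local coordinates on a smooth family of positive measures passing through $\mu$.*

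Let $R_{jk}=\zeta^{1-k}\Phi_k\Phi_{k-1}$, with the polynomials taken at $\mathbf r=\mathbf a_j$. Let $g_1,\dots,g_{2NK}$ be the real and imaginary parts of the functions $R_{jk}e^{\mathbf a_j\cdot\zeta}$, and consider the measures $(1+\sum t_ig_i)\mu$. By (4), the Jacobian matrix at $t=0$ is the Gram matrix of the $g_i$, up to nonzero factors in its rows. It is therefore enough to show that the $g_i$ are linearly independent.

A linear relation among them has the form $\sum_jS_j(\zeta)e^{\mathbf a_j\cdot\zeta}=0$, where
$$S_j=\sum_k\big(\lambda_{jk}R_{jk}+\overline{\lambda_{jk}R_{jk}}\big)$$
is a Laurent polynomial on the circle. The relation continues analytically to all $\zeta\ne0$, with $\mathbf a\cdot\zeta=(\bar{\mathbf a}\zeta+\mathbf a/\zeta)/2$.

Suppose some $S_j$ is nonzero, and choose among such indices one with the largest $|\mathbf a_j|$. As $\zeta\to\infty$ in the direction of $\mathbf a_j$, that term dominates the others exponentially, a contradiction. (If $\mathbf a_j=0$, there are no other terms.) So all $S_j$ vanish.

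Finally, $R_{jk}$ contains only the powers $\zeta^{1-k},\dots,\zeta^k$, and the coefficient of $\zeta^k$ is 1. If $k$ were the largest index with $\lambda_{jk}\ne0$, the coefficient of $\zeta^k$ in $S_j$ would be $\lambda_{jk}$. Hence all $\lambda_{jk}$ vanish, and the claim follows from the inverse function theorem.

## IV. VORTICES AND ANTIVORTICES AT ARBITRARY POSITIONS

We now prove (A). The idea is to assemble solutions of all vorticities from $0$ to $n$ into a sphere on which $\psi\to-\psi$ acts as the antipodal map.

### A. A sphere of solutions

Let $c=(c_0,\dots,c_n)$ lie on the unit sphere $S^{2n+1}\subset\mathbb C^{n+1}$, and let $v=v(c)$ be the first index with $c_v\ne0$. Put
$$
\alpha_k=\frac{c_k}{\sqrt{|c_0|^2+\dots+|c_k|^2}}\quad(v\le k\le n),\qquad \alpha_k=0\quad(k>n).
$$
Then $|\alpha_v|=1$, and $|\alpha_k|<1$ for $k>v$. Let $\mu_c$ be the measure with $\psi_k(\mathbf 0)=\bar\alpha_v\alpha_{v+k}$ for $k\ge1$. It has a smooth positive density. The chain
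$$
\Psi_k^c=\alpha_v\,\psi_{k-v}[\mu_c]
$$
takes the value $\alpha_k$ at the origin for each $k\ge v$, and $\Psi^{-c}_k=-\Psi^c_k$.

If $c'\to c$, then eventually $v(c')\le v(c)$, and $\alpha_k(c')\to\alpha_k(c)$ for all $k\ge v(c)$. By section III B, $\Psi^c_n$ depends continuously on $c$ in $C^1_{\rm loc}$. This includes the points where $v$ jumps.

Consider the following $N+N'$ complex functions of $c$:

- $\Psi_n^c(\mathbf a_j)$ at all $N$ points;
- $\bar\partial\Psi^c_n(\mathbf a_j)$ at the points marked "vortex";
- $\partial\Psi^c_n(\mathbf a_j)$ at the points marked "antivortex".

They form a continuous odd map of $S^{2n+1}$ into a real space of dimension at most $2n$. By the Borsuk-Ulam theorem, they have a common zero $c$.

Put $p=n-v(c)$. Since $\Psi^c_n$ vanishes somewhere, it is not a unimodular constant, so $p\ge1$. By (5), the measure $\mu_c$ satisfies $\psi_p(\mathbf a_j)=0$ for all $j$. In addition, $\psi_{p+1}(\mathbf a_j)=0$ at the points marked "vortex", and $\psi_{p-1}(\mathbf a_j)=0$ at those marked "antivortex".

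### B. Making the zeros simple

Apply section III C with $K=p+1$. Keeping all $\psi_p(\mathbf a_j)$ equal to zero, we make the following small changes.

- At a point marked "vortex", keep $\psi_{p+1}=0$ and make $\psi_{p-1}\neq0$. If $p=1$ the latter already holds, since $\psi_0=1$.
- At a point marked "antivortex", keep $\psi_{p-1}=0$ and make $\psi_{p+1}\ne0$.
- At an unmarked point, change $\psi_{p+1}$ if necessary so that $|\psi_{p+1}|\ne|\psi_{p-1}|$.

By (6), all $N$ zeros are now simple and have the prescribed types.

The same local coordinates give a continuous family of measures $\mu_s$, where $s\in\mathbb C^N$ and $|s|\le\varepsilon$, with
$$
\psi_p[\mu_s](\mathbf a_j)=s_j . \tag{11}
$$
For small $\varepsilon$, the Jacobians at the $\mathbf a_j$ keep their signs and stay bounded away from zero.

### C. Restoring the vorticity

For $0<\eta<1$, let $\mu_{s,\eta}$ be the probability measure with
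$$
\psi_k(\mathbf 0)=1-\eta\quad(1\le k\le v),\qquad \psi_{v+k}(\mathbf 0)=\psi_k[\mu_s](\mathbf 0)\quad(k\ge1).
$$
By section III B, $\psi_n[\mu_{s,\eta}]\to\psi_p[\mu_s]$ in $C^1_{\rm loc}$ as $\eta\to0$. The convergence is uniform in $s$, because the same conclusion holds along any sequence $(s',\eta)\to(s,0)$.

Fix a small $\eta$, and then a large $L$ in (10). By (11), the continuous map
$$s\mapsto\big(\psi_n[\mu^L_{s,\eta}](\mathbf a_j)\big)_{j=1}^N$$
differs from the identity by less than $\varepsilon$ on the ball $|s|\le\varepsilon$. By Brouwer's theorem it has a zero. The Jacobians at the $\mathbf a_j$ retain their signs, and by section III A the resulting field is an $n$-vortex solution. Q.E.D.

## V. WELL-SEPARATED VORTICES WITH NO OTHER ZEROS

The argument of section IV gives no control of the solution away from the chosen points. To prove (B) we start instead from a measure made of finitely many atoms. For such a measure, (3) is a sum over $k$-element sets $I$ of atoms:
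$$
\tau_k=\sum_{|I|=k}\Delta_IW_I,\qquad \psi_k=\frac1{\tau_k}\sum_{|I|=k}\Delta_IW_I\prod_{\zeta\in I}\zeta . \tag{12}
$$
Here $W_\zeta$ is the $\mu_{\mathbf r}$-mass of the atom $\zeta$, and $W_I=\prod_{\zeta\in I}W_\zeta$. In subsections A–C, all constants depend only on $n$.

### A. A building block with one zero

Put $M=2n+1$, let $\sigma$ run over $\pm\frac12,\pm\frac32,\dots,\pm\frac M2$, and define
$$
\nu=\sum_\sigma\binom{M}{M/2+\sigma}\,\delta_{-e^{i\omega\sigma}} .
$$
This measure has $n+1$ atoms on each side of the point $-1$.

*For all sufficiently small $\omega>0$ and each $1\le k\le n$, there is $w_k>0$ such that $\psi_k[\nu+w_k\delta_1]$ vanishes only at the origin, and this zero is simple.*

To prove this, split the sums (12) according to whether $I$ contains the atom $1$. With $\nu'=|\zeta-1|^2\nu$, we get
$$
\psi_k[\nu+w\delta_1]=\frac{U+\Lambda U'}{1+\Lambda},\qquad
U=\psi_k[\nu],\quad U'=\psi_{k-1}[\nu'],\quad \Lambda=\frac{we^x\,\tau_{k-1}[\nu']}{\tau_k[\nu]} .
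$$
Let $m$ and $m'$ be the averages of $\sum_{I}\sigma$ over the terms of $\tau_k[\nu]$ and $\tau_{k-1}[\nu']$, respectively. Uniformly on the plane,
$$
U=(-1)^k\big[1+i\omega m+O(\omega^2)\big],\qquad U'=(-1)^{k-1}\big[1+i\omega m'+O(\omega^2)\big].
$$
At the origin, $U$ and $U'$ are real by symmetry and have opposite signs. So exactly one $w=w_k>0$ places a zero there. At any zero we have $\Lambda=-U/U'$. As $\Lambda$ is real, this implies
$$
\Lambda=1+O(\omega^2),\qquad m-m'=O(\omega). \tag{13}
$$

Put $t=-\omega y$. Then
$$\mathbf r\cdot(-e^{i\omega\sigma})=-x+t\sigma+O\big(\omega^2(|x|+|t|)\big).$$
For fixed $(x,t)$, the sum $\omega^{-k(k-1)}e^{kx}\tau_k[\nu]$ therefore tends, as $\omega\to0$, to the Hankel determinant
$$
T_k(t)=\det\big(\partial_t^{\,i+j}T_1\big)_{0\le i,j<k},\qquad T_1=\big(2\cosh\tfrac t2\big)^M,\qquad T_0=1.
$$
The Sylvester identity $T_{k+1}T_{k-1}=T_k^2(\ln T_k)''$ gives, by induction, $T_k=C_k\cosh^{k(M-k+1)}(t/2)$ with $C_k>0$. Put $q=M-2k+2>0$. Comparing the sums term by term, and noting that $|\zeta-1|^2=4+O(\omega^2)$ on the support of $\nu$, we find
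$$
\ln\Lambda=2x-q\ln\cosh\tfrac t2+O\big(\omega^2(1+|x|+|t|)\big). \tag{14}
$$

Now take any sequence of zeros with $\omega\to0$. By (13) and (14), $|x|\le C(1+|t|)$. If $|t|\to\infty$ along a subsequence, both sums are dominated by the sets with the most extreme values of $\sigma$. Then $|m-m'|\to q/2$, contradicting (13). So $t$ is bounded, and
$$
m-m'=\big(\ln T_k-\ln T_{k-1}\big)'+o(1)=\tfrac q2\tanh\tfrac t2+o(1).
$$
Hence $t\to0$ by (13), and then $x\to0$ by (14).

Near $x=t=0$, the zeros are the solutions of $\ln(-\Lambda U'/U)=0$. The real part of this function, and its imaginary part divided by $\omega$, are smooth in $(x,t,\omega)$ up to $\omega=0$. At $\omega=0$ they equal
$$2x-q\ln\cosh\tfrac t2\qquad\text{and}\qquad-\tfrac q2\tanh\tfrac t2 .$$
Their Jacobian at the origin is nonzero. By the implicit function theorem, the zero is unique and simple for small $\omega$, as claimed.

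### B. The choice of the measure

Let $\mathbf a_j=(x_j,y_j)$ and $d_{ij}=|\mathbf a_i-\mathbf a_j|\ge D$. Put $\kappa=n^{-2}$ and $\epsilon=\kappa/(8n^2)$.

There are fewer than $n^2/2$ segments $\mathbf a_i\mathbf a_j$. We can therefore rotate the axes so that each segment makes an angle of at least $\pi/(2n^2)$ with both axes. Then
$$
|x_i-x_j|\ge\kappa d_{ij},\qquad |y_i-y_j|\ge\kappa d_{ij}.
$$
Number the points so that $x_1<\dots<x_n$. Let $m_j\in\{1,\dots,n\}$ be the rank of $y_j$ among the ordinates, in increasing order.

Let $Y(y)$ be a continuous piecewise linear function with slope $\epsilon(m+\frac12)$ between the ordinates of ranks $m$ and $m+1$. Define
$$
f_j=\sqrt{1-\epsilon^2m_j^2}-i\epsilon m_j,\qquad H_j=Y(y_j)-x_j .
$$
The choice of slopes gives
$$Y(y_i)-Y(y_j)-\epsilon m_j(y_i-y_j)\ge\tfrac\epsilon2|y_i-y_j| .$$
Also $1-\operatorname{Re}f_j\le n^2\epsilon^2=\epsilon\kappa/8$. Therefore, for $i\ne j$,
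$$
H_j-(\mathbf a_i-\mathbf a_j)\cdot f_j\le H_i-\tfrac38\epsilon\kappa\,d_{ij}. \tag{15}
$$
Since $|f_j-1|\le2n\epsilon$ and $|Y(y_i)-Y(y_j)|\le n\epsilon d_{ij}$, we also have
$$
\big|H_j+(\mathbf a_i-\mathbf a_j)\cdot f_j-H_i-2(x_i-x_j)\big|\le3n\epsilon\,d_{ij}\le\kappa d_{ij}. \tag{16}
$$

Fix $\omega$, depending only on $n$, so small that subsection A applies and $\omega M\le\epsilon\kappa/4$. Put $k_j=n-j+1$, and let $\lambda_j$ be the measure $\nu+w_{k_j}\delta_1$ rotated by $f_j$. Its atoms form the *$j$-th group*: the point $f_j$, and $n+1$ points on each side of $-f_j$.

All these atoms are distinct. Up to labelling, their set depends only on $n$, because $(m_j)$ is a permutation.

To each atom $\zeta$ of the $j$-th group attach the affine function
$$
\ell_\zeta(\mathbf r)=H_j+(\mathbf r-\mathbf a_j)\cdot\zeta .
$$
With $\gamma=\epsilon\kappa/4$, inequalities (15) and (16) give the following property.

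**(P)** *At $\mathbf a_j$, the functions of the $j$-th group equal $H_j$. Those attached to $f_1,\dots,f_{j-1}$ are at least $H_j+\gamma D$. All others are at most $H_j-\gamma D$.*

Finally, let $Q_j=\prod_{i<j}(\zeta-f_i)$. For displacements $\mathbf u=(\mathbf u_1,\dots,\mathbf u_n)$ with $|\mathbf u_j|\le1$, define
$$
d\mu_{\mathbf u}=\sum_{j=1}^n e^{H_j-(\mathbf a_j+\mathbf u_j)\cdot\zeta}\,|Q_j|^{-2}\,d\lambda_j . \tag{17}
$$
For this measure, $W_\zeta\,e^{-\ell_\zeta(\mathbf r)}$ and all the factors $\Delta_I$ lie between two positive constants.

### C. Location of the zeros

We first show that *every zero of $\psi_n[\mu_{\mathbf u}]$ lies within a distance $R_0$ of some $\mathbf a_j$*, where $R_0$ depends only on $n$.

Fix $\mathbf r$, and let $\ell_*$ be the $n$-th largest of the numbers $\ell_\zeta(\mathbf r)$. Since $h_{n-1}$ is the least squared norm of a monic polynomial of degree $n-1$, and also equals $\tau_n/\tau_{n-1}$, we have
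$$
p_\zeta:=\frac{|\Phi_{n-1}(\zeta)|^2W_\zeta}{h_{n-1}}=\frac{\partial\ln h_{n-1}}{\partial\ln W_\zeta}=P_n(\zeta\in I)-P_{n-1}(\zeta\in I).
$$
Here $P_k$ gives a $k$-element set $I$ the probability $\Delta_IW_I/\tau_k$.

If $\ell_\zeta<\ell_*$, comparison with the $n$ highest atoms gives $P_n(\zeta\in I)\le Ce^{\ell_\zeta-\ell_*}$. If $\ell_\zeta>\ell_*$, comparison with the $n-1$ highest gives $P_{n-1}(\zeta\notin I)\le Ce^{\ell_*-\ell_\zeta}$. In all cases,
$$
p_\zeta\le Ce^{-|\ell_\zeta-\ell_*|}. \tag{18}
$$

Suppose now that $\psi_n(\mathbf r)=0$. By (7), $\sum p_\zeta\zeta=0$, while $\sum p_\zeta=1$. Let $J$ be the set of atoms with $|\ell_\zeta-\ell_*|\le C_1$. By (18), the convex hull of $J$ comes within $O(e^{-C_1})$ of the origin. There are only finitely many sets of atoms. We can therefore fix $C_1$, depending only on $n$, so that this convex hull must contain the origin.

Let $T$ be the set of atoms with $\ell_\zeta>\ell_*+C_1$. It has at most $n-1$ elements, so there is a least $j$ with $f_j\notin T$. Moreover, $T$ misses at least one atom of the $j$-th group on each side of $-f_j$. These two atoms and $f_j$ form a triangle with the origin in its interior. One of their three affine functions is thus at least $H_j+c|\mathbf r-\mathbf a_j|$, for a constant $c>0$. Hence
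$$
\ell_*+C_1\ge H_j+c\,|\mathbf r-\mathbf a_j| . \tag{19}
$$

On the other hand, $J$ contains none of $f_1,\dots,f_{j-1}$, since these belong to $T$. By (P), all functions attached to $J$ are at most $H_j$ at $\mathbf a_j$. Some convex combination of them has zero gradient, and so is constant. Evaluating it at $\mathbf r$ and at $\mathbf a_j$ gives
$$
\ell_*-C_1\le H_j . \tag{20}
$$
Together, (19) and (20) yield $|\mathbf r-\mathbf a_j|\le2C_1/c=:R_0$.

Next consider the disc $|\mathbf r-\mathbf a_j|\le R_0+2$. By (P), the dominant sets in (12) consist of $f_1,\dots,f_{j-1}$ and $k_j$ atoms of the $j$-th group. Every other set has relative weight $O(e^{-\gamma D})$. For a dominant set, the mixed factors in $\Delta_I$ cancel the factors $|Q_j|^{-2}$ in (17). Therefore
$$
\psi_n[\mu_{\mathbf u}](\mathbf r)=f_1\cdots f_{j-1}\;\psi_{k_j}[\lambda_j](\mathbf r-\mathbf a_j-\mathbf u_j)+O(e^{-\gamma D})
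$$
in $C^1$ on this disc.

By subsection A, the leading term has a single zero, which is simple and lies at $\mathbf a_j+\mathbf u_j$. Only finitely many leading terms can occur, up to translation and a constant phase. Hence there is $D_n$ such that, for $D\ge D_n$, the field $\psi_n[\mu_{\mathbf u}]$ has exactly $n$ zeros in the plane. They are simple, and the $j$-th lies within $\frac12$ of $\mathbf a_j+\mathbf u_j$.

### D. Smoothing and adjusting the positions

Fix the configuration and replace $\mu_{\mathbf u}$ by $\mu_{\mathbf u}^L$, as in (10).

The convex hull of each group contains the origin in its interior. So there is $\delta>0$ such that, for every $\theta$, each of the $n$ groups has an atom with $\cos(\varphi-\theta)\ge2\delta$. Small disjoint arcs around the atoms then satisfy the hypotheses of section III A, uniformly in $\mathbf u$ and in all large $L$. Thus $\psi_n[\mu^L_{\mathbf u}]$ has no zeros outside one fixed disc.

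Inside that disc, it converges to $\psi_n[\mu_{\mathbf u}]$ in $C^1$, uniformly in $\mathbf u$. For large $L$ it therefore has exactly $n$ zeros $\mathbf b_j(\mathbf u)$. They are simple, depend continuously on $\mathbf u$, and satisfy $|\mathbf b_j-\mathbf a_j-\mathbf u_j|\le1$.

The map $\mathbf u_j\mapsto\mathbf u_j+\mathbf a_j-\mathbf b_j(\mathbf u)$ sends the product of unit discs into itself. By Brouwer's theorem it has a fixed point, and there $\mathbf b_j=\mathbf a_j$ for all $j$.

Finally, $\mu^L_{\mathbf u}$ has full support, so the solution has vorticity $n$. Its $n$ indices are each $\pm1$ and add up to $n$, so all the zeros are vortices. Q.E.D.

## VI. TWO SPECIAL FAMILIES

### A. Two vortices at any distance

By translation and rotation, it suffices to prove (C) for the points $(\pm a,0)$ with $a>0$. Take
$$d\mu=\frac{d\varphi}{2\pi}+\frac w2(\delta_1+\delta_{-1}),\qquad w>0 .$$
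In terms of the modified Bessel functions $I_k=I_k(r)$,
$$
Z_0=I_0+w\cosh x,\qquad Z_1=I_1e^{i\theta}+w\sinh x,\qquad Z_2=I_2e^{2i\theta}+w\cosh x ,
$$
and
$$
\psi_2=\frac{\mathcal N}{Z_0^2-|Z_1|^2},\qquad \mathcal N=Z_1^2-Z_0Z_2 . \tag{21}
$$
The denominator is positive, and $\psi_2(-\mathbf r)=\psi_2(\mathbf r)$.

Define
$$
A(r)=I_1^2-I_0I_2=\sum_{j\ge0}\frac{(2j+2)!\,(r/2)^{2j+2}}{j!\,(j+1)!\,[(j+2)!]^2},\qquad B(r)=2I_1\sinh r-(I_0+I_2)\cosh r .
$$
For $r>0$, both $A$ and $A'$ are positive. Bessel's equation gives $B'=2I_2\cosh r/r>0$.

A direct calculation shows that
$$
\operatorname{Im}\mathcal N=\sin2\theta\,\Big[A(r)+w\Big(rI_1\frac{\sinh x}{x}-I_2\cosh x\Big)\Big]. \tag{22}
$$
The ratio $g=I_2/I_1$ satisfies $g'=1-g^2-3g/r$ with $g(0)=0$. Hence $g<\tanh r\le r\tanh x/x$, and the bracket in (22) is positive for $r>0$. All zeros therefore lie on the axes.

On the $y$-axis,
$$\mathcal N=-\big[A+w(I_0-I_2)+w^2\big]<0 .$$
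On the positive $x$-axis, $\mathcal N=A(x)+wB(x)-w^2$ has a strictly positive derivative. It vanishes at $x=a$ if we choose
$$
w=\tfrac12\Big[B(a)+\sqrt{B(a)^2+4A(a)}\Big]>0 . \tag{23}
$$
The only zeros of (21) are then $(\pm a,0)$.

At $(a,0)$ we have $\partial_x\operatorname{Re}\mathcal N>0$, while (22) gives $\partial_x\operatorname{Im}\mathcal N=0$ and $\partial_y\operatorname{Im}\mathcal N>0$. So this zero is a vortex, and by symmetry so is the other. Q.E.D.

### B. Extra zeros in the one-parameter deformations

To prove (D), take $d\mu=(1+\beta\cos n\varphi)\,d\varphi/2\pi$. At the origin, $\Phi_n=\zeta^n-\beta/2$. By rotational symmetry, $\psi_k(\mathbf 0)=0$ unless $n$ divides $k$.

As $n\to\infty$, the values at the origin of the shifted chain $(-1)^{n+1}\psi_{n+k}$ therefore tend to $\frac\beta2\delta_{k0}$. By section III B, this chain converges to a chain $\Psi_k$ with these values.

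The transformations
$$\Psi_k(\mathbf r)\to e^{-ik\chi}\Psi_k(e^{i\chi}\mathbf r),\qquad \Psi_k(\mathbf r)\to\overline{\Psi_k(\bar{\mathbf r})}$$
preserve both (5) and the values at the origin. By uniqueness, $\Psi_0$ is radial and real. Writing $\Psi_0=\sin\alpha(r)$ in (1), we obtain
$$
\alpha''+\frac{\alpha'}r+\sin\alpha\cos\alpha=0,\qquad \sin\alpha(0)=\frac\beta2,\qquad\alpha'(0)=0 .
$$
The quantity $\alpha'^2+\sin^2\alpha$ does not increase, so $|\alpha|\le\pi/6$. Hence $\sin\alpha\cos\alpha/\alpha$ is bounded below by a positive constant. By Sturm comparison with Bessel's equation, $\Psi_0$ changes sign infinitely often.

The reflection and rotation symmetries of $\mu$ make $\psi_n$ real on each of the $2n$ rays $\theta=j\pi/n$. By the locally uniform convergence, $\psi_n$ changes sign at least $K$ times on each of these rays once $n$ is large. Q.E.D.

## VII. CONCLUDING REMARKS

The formulas of section II are known in the theory of the Ablowitz-Ladik hierarchy, of which (5) is a pair of commuting flows. Their solution through an exponentially deformed measure appears in the work of Golinskii [7] and of Killip and Nenciu [8]. Toeplitz solutions of closely related two-dimensional chains were given by Vekslerchik [9]. The new content of this paper is the control of the zeros in (A)–(D).

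The proofs borrow ideas from other settings. Applying the Borsuk-Ulam theorem to a sphere of Blaschke products of bounded degree, which is what the parameters $\alpha_k$ describe, goes back to Fisher and Micchelli [10]. Selecting dominant terms in sums like (12) is familiar from the finite Ablowitz-Ladik system [8] and from KP solitons [11]. The argument leading to (19) and (20) is modelled on the linear programming view of local minima in arrangements of planes, due to Clarkson [12].

The closest earlier result on equation (1) is [5]. Statement (A) removes the confinement imposed there, and (B) and (C) also exclude all additional zeros. Statement (D) shows that this exclusion is a real issue, since even a weak one-parameter deformation can produce many of them.

Unlike in the Abelian Higgs model, the zeros do not determine the solution. By section III C, the values $\psi_{n+1}(\mathbf a_j)$ of a solution in (B) can be varied with $\psi_n(\mathbf a_j)=0$ kept fixed. By (5) this changes the solution, and by (9) small variations create no new zeros.

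We have not proved the full analogue of Taubes' theorem. For $n\ge3$ points at arbitrary distances, the solutions in (A) may have additional zeros, and at vorticity $n$ the types of the prescribed zeros are not controlled. We have also not estimated $D_n$. Whether the separation in (B) can be dropped for $n\ge3$ remains open.
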